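\documentclass[10pt,reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[NLS with potential above excited solitons]{Global dynamics above excited solitons for the non-radial NLS with potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study small-mass solutions to the $3d$ cubic NLS with a potential that has at most one bound state, assuming neither symmetry nor finite variance. In the focusing case, in an energy range that extends beyond the first excited solitons, we prove that every solution scatters to the ground states, blows up in finite time, or is trapped near the rescaled free solitons. All nine combinations of forward and backward behavior occur. Below the excited energy, this replaces the grow-up in a theorem of Masaki, Murphy, and Segata by finite-time blowup. In the defocusing case, we remove the conjectural hypothesis from their theorem.
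\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the long-time behavior of solutions to
\begin{equation}\label{nls}
i\partial_t u+Hu=\sigma|u|^2u,\qquad u|_{t=0}=u_0\in H^1(\R^3),
\end{equation}
where $H=-\Delta+V$ and $V$ is real. The equation is focusing for $\sigma=1$ and defocusing for $\sigma=-1$. It conserves
\[
\M(u)=\tfrac12\int|u|^2\,dx,\qquad
\E_V(u)=\int\tfrac12|\nabla u|^2+\tfrac12V|u|^2-\tfrac\sigma4|u|^4\,dx .
\]
If $H$ has a single bound state, a family $\mathscr S_0=\{\Phi[z]\}$ of small ground states bifurcates from it, and these describe the asymptotics of all solutions that are small in $H^1$ \cite{GNT}. In the focusing case there are also excited solitons of small mass $\mu$. We write $\mathscr E_1(\mu)$ for their least energy.

When $V=0$, the focusing dynamics are organized by the positive radial solution $Q$ of $-\Delta Q+Q=Q^3$. Scattering below the mass-energy of $Q$ was proved in \cite{DHR}, and the threshold was studied in \cite{DR1,GI}. On the blowup side, non-radial solutions of infinite variance were long known only to be unbounded in $H^1$ \cite{HR}. Yang \cite{Yang} recently proved that, strictly below the threshold, they blow up in finite time; see \cite{LY} for other powers. Slightly above the threshold, Nakanishi and Schlag \cite{NS} split the \emph{radial} solutions into nine classes.

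With a potential, Nakanishi classified the radial solutions of small mass below \cite{Nak1} and slightly above \cite{Nak2} the first excited energy. The non-radial problem was taken up by Masaki, Murphy, and Segata \cite{MMS}. For $\sigma=1$ and small $\mu$, they showed that
\begin{equation}\label{E1}
\mu\,\mathscr E_1(\mu)<\M(Q)\E_0(Q),\qquad \lim_{\mu\to0}\mu\,\mathscr E_1(\mu)=\M(Q)\E_0(Q).
\end{equation}
Their main theorem says that a solution of small mass with $\E_V(u_0)<\mathscr E_1(\M(u_0))$ is unbounded in $H^1$ in each time direction if
\begin{equation}\label{Kneg}
\int|\nabla u_0|^2-\tfrac12(x\cdot\nabla V)|u_0|^2-\tfrac34|u_0|^4\,dx<0\quad\text{and}\quad\|\nabla u_0\|_{L^2}>1,
\end{equation}
and scatters to $\mathscr S_0$ otherwise. For $\sigma=-1$, they obtained scattering at small mass conditionally on a conjecture about the set of solitons. We improve this theorem in three ways: the energy may exceed $\mathscr E_1$, blowup occurs in finite time, and the conjecture is not needed.

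To state the result, let $(T_-,T_+)$ be the maximal lifespan of $u$. We say that $u$ \emph{scatters to $\mathscr S_0$} forward in time if $T_+=\infty$ and there are a $C^1$ function $z(t)$ and $u_+\in H^1$ such that $|z(t)|$ converges and
\[
\|u(t)-\Phi[z(t)]-e^{-it\Delta}u_+\|_{H^1}\to0\quad\text{as }t\to\infty.
\]
If $H$ has no eigenvalue, we set $\Phi=0$. For $\varphi\ne0$ we define the scale-invariant distance
\[
d(\varphi):=\inf_{\theta\in\R,\ y\in\R^3}\|r\varphi(r\,\cdot)-e^{i\theta}Q(\cdot-y)\|_{H^1},\qquad r=\M(\varphi)/\M(Q).
\]

\begin{theorem}\label{T}
Let $V$ satisfy {\rm(V1)--(V3)} of Section~\ref{S:V}.

{\rm(i)} Let $\sigma=1$. For each sufficiently small $\delta>0$ there exist $\eps,\mu_0>0$ such that the following holds. If
\begin{equation}\label{hyp}
0<\M(u_0)\le\mu_0\quad\text{and}\quad\M(u_0)\E_V(u_0)<\M(Q)\bigl(\E_0(Q)+\eps\bigr),
\end{equation}
then exactly one of these alternatives occurs:
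\begin{itemize}
\item[(S)] $u$ scatters to $\mathscr S_0$ forward in time;
\item[(B)] $T_+<\infty$, and $\|\nabla u(t)\|_{L^2}\to\infty$ as $t\to T_+$;
\item[(T)] $T_+=\infty$, and $\limsup_{t\to\infty}d(u(t))\le\delta$.
\end{itemize}
The same holds backward in time. For each $\mu\in(0,\mu_0]$, all nine combinations of forward and backward behavior are realized by data of mass $\mu$ obeying \eqref{hyp}.

{\rm(ii)} Let $\sigma=-1$. There exists $\mu_0>0$ such that every solution with $\M(u_0)\le\mu_0$ is global and scatters to $\mathscr S_0$ in both time directions.
\end{theorem}

In particular, no global solution obeying \eqref{hyp} is unbounded in $H^1$. By \eqref{E1}, the range \eqref{hyp} reaches above $\mathscr E_1(\mu)$ by an amount of order $\mu^{-1}$. Together with the theorem of \cite{MMS} quoted above, this gives the full non-radial counterpart of \cite{Nak1}.

\begin{corollary}
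Let $V$ satisfy the assumptions of \cite{MMS}, let $\sigma=1$, and let $u_0$ have sufficiently small mass, with $\E_V(u_0)<\mathscr E_1(\M(u_0))$. If \eqref{Kneg} holds, then $u$ blows up in finite time in both directions. Otherwise $u$ scatters to $\mathscr S_0$.
\end{corollary}

The potential $V=0$ is allowed, and in that case scaling removes the mass restriction.

\begin{corollary}
If $V=0$ and $\sigma=1$, then Theorem~\ref{T}{\rm(i)} holds for data of any positive mass.
\end{corollary}

To our knowledge, even this case is new. It extends the ninefold classification of \cite{NS} to non-radial data, and it eliminates the grow-up alternatives left at the threshold in \cite{GI}. On the other hand, the radial results \cite{NS,Nak2} also show that the trapped solutions form a center-stable manifold. We make no such claim here. Without symmetry, a trapped soliton need not stay in one place; compare the traveling solutions in \cite{BLM}.

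We now describe the proof. After rescaling to mass $\M(Q)$, the potential becomes small in $L^\infty$. As in \cite{NS}, the main step is a \emph{one-pass theorem}: a solution that leaves a neighborhood of the solitons cannot return. There are two ways to leave.

If the $L^4$ norm increases, we use the solution-dependent virial multiplier introduced by Yang \cite{Yang}. The errors in \cite{Yang} are a small multiple of $\|\nabla u\|_{L^2}^2$, and they are absorbed by the gap below the threshold. We have no such gap, since the virial functional vanishes at $Q$. Our observation is that the multiplier is exactly affine on a large cube around the soliton, wherever the soliton is located. The errors are therefore a small multiple of $d(u)$, up to an exponentially small tail. The virial quantity itself is also controlled by $d(u)$, as in the threshold analysis of \cite{DR1}, and this rules out a return.

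If the $L^4$ norm decreases, weak limits and the results of \cite{DHR,DR1} produce a long time interval on which it is small. We then show that it stays small forever. Here we separate the recent and distant past in the Duhamel formula, following Tao \cite{Tao} and Dodson--Murphy \cite{DM}. Because the ground states are negligible in the rescaled $L^4$ norm, we do not need the profile decomposition for the linearized flow developed in \cite{Nak1,MMS}. The same criterion, combined with Morawetz estimates, handles the defocusing case.

The sections are arranged as follows.
\begin{itemize}
\item Section~\ref{S:Q} introduces the rescaled equation and collects facts about $Q$.
\item Section~\ref{S:dyn} proves Theorem~\ref{T}(i), assuming Propositions~\ref{P:vir} and~\ref{P:disp}.
\item Section~\ref{S:scat} proves Proposition~\ref{P:disp} and Theorem~\ref{T}(ii).
\item Section~\ref{S:vir} proves Proposition~\ref{P:vir}.
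\end{itemize}

\subsection{Notation and preliminaries}
We abbreviate $\|\cdot\|_{L^p}$ to $\|\cdot\|_p$. Implicit constants depend only on $V$ unless stated otherwise. The symmetry $u(t)\mapsto\bar u(-t)$ lets us treat positive times only.

We use the standard local theory \cite{Caz}. Solutions belong to $C_tH^1\cap L^2_{t,\mathrm{loc}}W^{1,6}$, are unique in $L^\infty_tH^1$, and depend continuously on the data in $H^1$. The local existence time and the local $H^1$ bound depend only on bounds for $\|u_0\|_{H^1}$ and $\|V\|_\infty$. Data in $H^2$ give solutions in $C_tH^2\cap C^1_tL^2$ on the whole lifespan.

Let $\rho=|u|^2$ and $J=\Im(u\nabla\bar u)$, so that $\partial_t\rho=-2\nabla\cdot J$. For an $H^2$ solution and a bounded Lipschitz vector field $X$ independent of $t$,
\begin{equation}\label{mom}
\frac{d}{dt}\,2\!\int X\cdot J=\int4\sum_{j,k}\partial_kX_j\Re(\partial_j\bar u\,\partial_ku)-(\nabla\cdot X)(\Delta\rho+\sigma\rho^2)-2\rho X\cdot\nabla V .
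\end{equation}

\subsection{Assumptions on the external potential}\label{S:V}
We assume:
\begin{itemize}
\item[(V1)] $V\in L^\infty\cap W^{1,3/2}$ and $x\cdot\nabla V\in L^\infty$.
\item[(V2)] $H$ has at most one negative eigenvalue, and it is simple. We write $\phi_0$ for the $L^2$-normalized eigenfunction ($\phi_0=0$ if there is none) and $P_c$ for the projection onto $\phi_0^\perp$.
\item[(V3)] For some $6<p<\infty$, we have $\|e^{itH}P_c\|_{L^{p'}\to L^p}\lesssim|t|^{-(\frac32-\frac3p)}$.
\end{itemize}
Condition (V1) is contained in assumptions (A5)--(A6) of \cite{MMS}, and (V2)--(V3) are linear properties obtained there from (A3)--(A4). All three hold for a Schwartz potential with at most one negative eigenvalue, provided zero is neither an eigenvalue nor a resonance \cite{JSS}. The bound on $x\cdot\nabla V$ is used only for Theorem~\ref{T}(ii).

By \cite{KT} and the equivalence of Sobolev norms in \cite[Section~1]{GNT}, these assumptions imply that solutions of $i\partial_t\xi+H\xi=P_cF$ with $\xi=P_c\xi$ obey
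\begin{equation}\label{Str}
\|\xi\|_{L^\infty_tH^1\cap L^2_tW^{1,6}}\lesssim\|\xi(t_0)\|_{H^1}+\|F\|_{L^2_tW^{1,6/5}}.
\end{equation}

\section{Rescaling and the free ground state}\label{S:Q}

Let $u\neq0$ solve \eqref{nls} and set $r=\M(u)/\M(Q)$. The function $ru(r^2t,rx)$, which we again call $u$, satisfies
\begin{equation}\label{nlsr}
i\partial_tu+H_ru=\sigma|u|^2u,\qquad\M(u)=\M(Q),
\end{equation}
where $H_r=-\Delta+V_r$ and $V_r(x)=r^2V(rx)$. The energy is multiplied by $r$, and
\begin{equation}\label{Vr}
\|V_r\|_\infty\lesssim r^2,\qquad\|\nabla V_r\|_{3/2}\lesssim r.
\end{equation}
We always take $r$ so small that $\|V_r\|_\infty\le1$. We say that a solution of \eqref{nlsr} \emph{scatters} if the original solution scatters to $\mathscr S_0$ forward in time. The \emph{free equation} means \eqref{nls} with $V=0$ and $\sigma=1$.

Put $q=\|Q\|_4^4$. Then $\|Q\|_2^2=\frac q4$, $\|\nabla Q\|_2^2=\frac{3q}4$, and $\E_0(Q)=\frac q8$. The sharp Gagliardo--Nirenberg inequality \cite{W1} shows that $\|\nabla w\|_2^2\ge\frac{3q}4(\|w\|_4^4/q)^{2/3}$ when $\|w\|_2\le\|Q\|_2$. Hence
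\begin{equation}\label{Epos}
\|w\|_2\le\|Q\|_2\ \text{ and }\ \|w\|_4^4\le q\quad\Longrightarrow\quad\E_0(w)\ge0.
\end{equation}

\begin{definition}
For small $\eps>0$, a solution of \eqref{nlsr} with $\sigma=1$ is \emph{$\eps$-admissible} if $r\le\eps$ and $\E_{V_r}(u)<\E_0(Q)+\eps$. We write
\[
s(t):=\|u(t)\|_4^2-q^{1/2}.
\]
\end{definition}

If $\mu_0\le\eps\M(Q)$, then solutions obeying \eqref{hyp} become $\eps$-admissible after rescaling. By \eqref{Vr}, an $\eps$-admissible solution has $\E_0(u(t))\le\E_0(Q)+2\eps$. Consequently,
\begin{gather}
\|u(t)\|_{H^1}\lesssim1+|s(t)|,\label{H1}\\
4\|\nabla u\|_2^2-3\|u\|_4^4=8\E_0(u)-\|u\|_4^4\le16\eps-s(2q^{1/2}+s).\label{K}
\end{gather}

\begin{lemma}\label{L:coer}
An $\eps$-admissible solution satisfies
\[
d(u(t))\lesssim|s(t)|+\eps^{1/2},\qquad\|J(t)\|_1\lesssim d(u(t))\bigl(1+d(u(t))\bigr).
\]
\end{lemma}

\begin{proof}
The second bound holds because $J$ is quadratic in $u$ and vanishes for $e^{i\theta}Q(\cdot-y)$. For the first, \eqref{H1} lets us assume that $|s|+\eps$ is small. Then $u(t)$ nearly optimizes the Gagliardo--Nirenberg inequality, with $L^2$ and $L^4$ norms close to those of $Q$. Thus $d(u(t))$ is small, by concentration-compactness and the uniqueness of $Q$ \cite{Lions,Kwong}.

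Choose $\theta,y$ attaining the distance and write $e^{-i\theta}u(t,\cdot+y)=Q+v$. In the real $H^1$ inner product we have $v=\alpha Q+w$, with $\alpha\in\R$ and $w\perp Q,\,iQ,\,\partial_jQ$. The Hessian of $\E_0+\M$ at its critical point $Q$ is
\[
B(v)=\|v\|_{H^1}^2-\int Q^2\bigl(3(\Re v)^2+(\Im v)^2\bigr),
\]
and $B(v)=-2q\alpha^2+B(w)$. The operator $-\Delta+1-3Q^2$ has Morse index one and kernel spanned by the $\partial_jQ$ \cite{W2,Kwong}. So the two largest eigenvalues of the compact operator $(1-\Delta)^{-1}Q^2$ on $H^1$ are $1$ and $\frac13$, with eigenfunctions $Q$ and $\partial_jQ$. It follows that $B(w)\gtrsim\|w\|_{H^1}^2$. Taylor expansion now gives
\[
\|w\|_{H^1}^2\lesssim\eps+\alpha^2+\|v\|_{H^1}^3,\qquad\|u\|_4^4-q=4q\alpha+O(\|v\|_{H^1}^2).
\]
These imply $\|v\|_{H^1}^2\lesssim\eps+s^2$.
\end{proof}

Next we compare \eqref{nlsr} with the free equation.

\begin{lemma}\label{L:lim}
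Let $u_n$ solve \eqref{nlsr} with $\sigma=1$ and $r=r_n\to0$. Let $y_n\in\R^3$, and suppose that $v_n(t):=u_n(t,\cdot+y_n)$ satisfies $v_n(0)\rightharpoonup\varphi$ in $H^1$. Let $v$ solve the free equation with data $\varphi$, and let $I\ni0$ be a compact interval.
\begin{itemize}
\item[(a)] If $u_n$ is bounded in $L^\infty(I;H^1)$, then $v$ exists on $I$ and $v_n\to v$ in $C(I;L^4_{\rm loc})$.
\item[(b)] If $v_n(0)\to\varphi$ in $H^1$ and $v$ exists on $I$, then $u_n$ exists on $I$ for large $n$, and $v_n\to v$ in $C(I;L^4)$.
\end{itemize}
\end{lemma}

\begin{proof}
In case (a), $\partial_tv_n$ is bounded in $L^\infty_tH^{-1}$, so $v_n$ is precompact in $C(I;L^4_{\rm loc})$. By \eqref{Vr}, every limit point solves the free equation in $L^\infty_tH^1$. By uniqueness it equals $v$.

In case (b) the energies are bounded. Thus $\|u_n(t)\|_4\le1+\sup_I\|v\|_4$ implies a bound on $\|u_n(t)\|_{H^1}$, and hence on a time interval of fixed length around $t$. On the first such interval (a) applies. Since $\M(v_n)=\M(v)$, the convergence holds in $C_tL^2$, and hence in $C_tL^4$. At the endpoint we therefore recover the $L^4$ bound, the weak convergence, and the equality of masses. Finitely many repetitions cover $I$.
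\end{proof}

We need two known results. They are stated in our sign convention, which differs from that of the references by complex conjugation.

\begin{theorem}\label{T:free}
Let $v$ solve the free equation with data $\varphi\in H^1$.

{\rm(a) (\cite{DHR,DR1})} Suppose that $\M(\varphi)\E_0(\varphi)\le\M(Q)\E_0(Q)$ and $\|\varphi\|_2\|\nabla\varphi\|_2<\|Q\|_2\|\nabla Q\|_2$. Then $v$ is global and scatters in $H^1$ in at least one time direction. It scatters in both if the first inequality is strict.

{\rm(b) (\cite{DR2})} Suppose that
\[
\varphi(x)=\psi_{\alpha,\gamma}(x):=e^{-i\gamma|x|^2}e^{3\alpha/2}Q(e^\alpha x)
\]
with $(\alpha,\gamma)\neq(0,0)$ small. If $\alpha\ge0\ge\gamma$, then $v$ blows up in finite positive time. If $\alpha\le0\le\gamma$, then $v$ scatters forward in time.
\end{theorem}

For $\alpha\ne0$, part (b) is a case of the main dichotomy of \cite{DR2}, since $\M(\psi_{\alpha,0})=\M(Q)$, $\E_0(\psi_{\alpha,0})<\E_0(Q)$, and $\|\psi_{\alpha,0}\|_4^4=e^{3\alpha}q$. For $\alpha=0$ it is the corollary there on $Q$ with a quadratic phase.

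\section{Global dynamics}\label{S:dyn}

In this section we deduce Theorem~\ref{T}(i) from the following two propositions. The first governs the region $s>0$, and the second the region $s<0$.

\begin{proposition}[Virial estimates]\label{P:vir}
For each sufficiently small $\kappa>0$ there exists $C_\kappa$ with the following property. If $u$ is $\kappa^2$-admissible and $s\ge\kappa$ on $[t_1,t_2]$, then $t_2-t_1\le C_\kappa$. If in addition $s(t_1)=s(t_2)=\kappa$, then
\[
\int_{t_1}^{t_2}s(t)\,dt\lesssim\kappa^{1/2}.
\]
\end{proposition}

\begin{proposition}[Dispersion]\label{P:disp}
Let $\delta>0$ be small. If $\kappa,\eps>0$ are sufficiently small depending on $\delta$, then the following hold for $\eps$-admissible solutions.
\begin{itemize}
\item[(a)] Suppose $a<t_0$, $|s(a)|\le\kappa$, $s\le1$ on $[a,t_0]$, and $s(t_0)\le-\delta$. Then $u$ scatters, and $s<-\kappa$ on $[t_0,\infty)$.
\item[(b)] Suppose $T_+=\infty$, $s\le1$ on $[a,\infty)$, and $s(t_n)\le-\delta$ for some $t_n\to\infty$. Then $u$ scatters.
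\end{itemize}
\end{proposition}

\begin{theorem}[One-pass theorem]\label{T:one}
Let $\delta>0$ be small. There exists $\kappa\in(0,\delta/2)$ such that, for all sufficiently small $\eps$, the following hold for $\eps$-admissible solutions and times $a<b$.
\begin{itemize}
\item[(a)] If $s(a)\le\kappa$ and $s(b)\le\kappa$, then $s<\delta$ on $[a,b]$.
\item[(b)] If $|s(a)|\le\kappa$ and $|s(b)|\ge\delta$, then $|s|>\kappa$ on $[b,T_+)$. Moreover, $T_+\le b+C_\kappa$ if $s(b)>0$, while $u$ scatters if $s(b)<0$.
\end{itemize}
\end{theorem}

\begin{proof}
On any interval where $s\le1$, we have $\|u\|_{H^1}+\|\partial_tu\|_{H^{-1}}\lesssim1$. Interpolation and the embedding $H^{3/4}\subset L^4$ give $|s(t)-s(t')|\lesssim|t-t'|^{1/8}$ there.

If (a) fails, there are $t_1<t_*<t_2$ with $s(t_*)=\delta$, $s(t_1)=s(t_2)=\kappa$, and $s\ge\kappa$ on $[t_1,t_2]$. By the H\"older bound, $s\ge\delta/2$ on a subinterval of length $\gtrsim\delta^8$. Proposition~\ref{P:vir} then gives $\delta^9\lesssim\kappa^{1/2}$, which is false for small $\kappa$.

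For (b), suppose first that $s(b)\ge\delta$. By (a), $s>\kappa$ on $[b,T_+)$, and Proposition~\ref{P:vir} bounds $T_+$. If instead $s(b)\le-\delta$, then (a) gives $s<\delta\le1$ on $[a,b]$, and Proposition~\ref{P:disp}(a) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T}{\rm(i)}]
Apply Theorem~\ref{T:one} and Proposition~\ref{P:disp} with $\delta_1=c\delta$ in place of $\delta$, and take $\eps\le\min\{\kappa^2,\delta_1^2\}$. By Lemma~\ref{L:coer}, we may choose $c$ so that $|s|\le\delta_1$ implies $d(u)\le\delta$. We work with rescaled solutions.

\medskip\noindent\underline{\bf Step 1}. \emph{The trichotomy.}
If $T_+<\infty$, then (B) holds by the local theory. Suppose $T_+=\infty$. By Proposition~\ref{P:vir}, $s\le\kappa$ at arbitrarily large times. Theorem~\ref{T:one}(a) then shows that $s<\delta_1$ on some interval $[a,\infty)$. If $s\le-\delta_1$ at arbitrarily large times, Proposition~\ref{P:disp}(b) gives (S). Otherwise $|s|<\delta_1$ for all large times, which gives (T).

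The alternatives are exclusive. Indeed, (S) implies $\limsup_{t\to\infty}\|u(t)\|_4\lesssim r^{1/4}$, which is incompatible with (T).

\medskip\noindent\underline{\bf Step 2}. \emph{The nine combinations.}
Let $\mathcal D=\{|\alpha|+|\gamma|\le h\}$. Choose $h$ so small that on $\mathcal D$ we have
\[
\bigl|\|\psi_{\alpha,\gamma}\|_4^2-q^{1/2}\bigr|\le\kappa,\qquad\E_0(\psi_{\alpha,\gamma})<\E_0(Q)+\eps/2.
\]
For small $r$, the solutions of \eqref{nlsr} with these data are $\eps$-admissible.

Let $\mathcal B_\pm$ be the set of $(\alpha,\gamma)\in\mathcal D$ for which $s(t)>\delta_1$ at some time with $\pm t>0$. Define $\mathcal S_\pm$ in the same way using $s(t)<-\delta_1$. These sets are relatively open. By Theorem~\ref{T:one}(b), $\mathcal B_\pm$ and $\mathcal S_\pm$ give (B) and (S) in the corresponding time direction, so they are disjoint. The remaining parameters give (T).

We claim that, for small $r$, the four closed sides of the square $\mathcal D$ satisfy
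\[
\begin{aligned}
\{\alpha\ge0\ge\gamma\}\cap\partial\mathcal D&\subset\mathcal B_+,&\qquad\{\alpha\le0\le\gamma\}\cap\partial\mathcal D&\subset\mathcal S_+,\\
\{\alpha,\gamma\ge0\}\cap\partial\mathcal D&\subset\mathcal B_-,&\{\alpha,\gamma\le0\}\cap\partial\mathcal D&\subset\mathcal S_-.
\end{aligned}
\]
For the free equation this follows from Theorem~\ref{T:free}(b) and time reversal. It persists for small $r$ by Lemma~\ref{L:lim}(b) and the compactness of the sides. We decrease $\mu_0$ accordingly.

The vertices of $\mathcal D$ now give the four combinations without (T). Each side has a fixed behavior in one time direction, and joins (B) to (S) in the other. By connectedness, the sides give the four combinations with exactly one (T). Finally, the continuous functions
\[
F_\pm=\operatorname{dist}(\cdot,\mathcal D\setminus\mathcal B_\pm)-\operatorname{dist}(\cdot,\mathcal D\setminus\mathcal S_\pm)
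\]
are positive on $\mathcal B_\pm$ and negative on $\mathcal S_\pm$. By the Poincar\'e--Miranda theorem they have a common zero. The corresponding solution is trapped in both directions.
\end{proof}

\section{Scattering to the ground states}\label{S:scat}

\subsection{A scattering criterion}
Both signs of $\sigma$ are allowed in this subsection. We first note that the argument of \cite{GNT} needs smallness only in $L^2\cap L^3$.

\begin{lemma}\label{L:L3}
There exists $\beta_1>0$ such that any forward global solution of \eqref{nls} with $\|u\|_2+\sup_{t\ge b}\|u(t)\|_3\le\beta_1$ for some $b$ scatters to $\mathscr S_0$ forward in time.
\end{lemma}

\begin{proof}
We recall the following from \cite[Lemmas~2.1--2.3 and Section~3.2]{GNT}. These facts require only small mass; see also \cite[Section~3]{MMS}.

The ground states solve $(H+\Omega[z])\Phi=\sigma|\Phi|^2\Phi$, with $\Omega[z]$ real. In $H^2\cap W^{1,1}$ we have $\Phi[z]=O(|z|)$, and the derivative $D\Phi[z]$ is bounded and continuous in $z$. There is a decomposition $u=\Phi[z]+\eta$ with $z\in C^1$ and $|z|\lesssim\|u\|_2$. Setting $\xi=P_c\eta$, we have
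\begin{equation}\label{etaxi}
\eta-\xi=c(t)\phi_0,\qquad|c(t)|\lesssim\sum_{j=1,2}\Bigl|\int\bar\xi\,D_j\Phi[z]\Bigr|.
\end{equation}
With $Y=\dot z+i\Omega[z]z$, the equations are
\begin{gather*}
i\partial_t\xi+H\xi=P_cF,\qquad F=\sigma(|u|^2u-|\Phi|^2\Phi)-iD\Phi[z]Y,\\
|Y|\lesssim\int(|\Phi|+|\eta|)|\eta|^2|D\Phi|.
\end{gather*}
If $H$ has no eigenvalue, we simply take $\xi=\eta=u$ and $z=Y=0$.

For $t\ge b$ we have $\|\Phi\|_{W^{1,3}}+\|\eta\|_3\lesssim\beta_1$. H\"older's inequality and \eqref{etaxi} give
\[
|Y|\lesssim\beta_1\|\xi\|_6\min\{\beta_1,\|\xi\|_6\},\qquad\|F\|_{W^{1,6/5}}\lesssim\beta_1^2\|\xi\|_{W^{1,6}}.
\]
Applying \eqref{Str} on $[b,T]$ and letting $T\to\infty$, we obtain $\xi\in L^2([b,\infty);W^{1,6})$ for small $\beta_1$. Hence $Y\in L^1_t$, and $|z(t)|$ converges.

Since $V\in W^{1,3/2}\cap L^\infty$, we also have $(i\partial_t-\Delta)\xi=P_cF-V\xi\in L^2_tW^{1,6/5}$. The free Strichartz estimates show that $e^{it\Delta}\xi(t)$ converges in $H^1$. In particular $\xi(t)\rightharpoonup0$, so $\eta-\xi\to0$ in $H^1$ by \eqref{etaxi}.
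\end{proof}

Let $P_c^r$ be the projection away from $\phi_r=r^{3/2}\phi_0(r\,\cdot)$. By scaling and interpolation, we have
\begin{equation}\label{disp}
\|e^{itH_r}P_c^r\|_{L^{m'}\to L^m}\lesssim|t|^{-(\frac32-\frac3m)}\quad(2\le m\le p),\qquad\|e^{itH_r}P_c^r\|_{H^1\to H^1}\lesssim1,
\end{equation}
uniformly in $r$. For the second bound we used that the quadratic form of $H_r+2$ is equivalent to $\|\cdot\|_{H^1}^2$. By density,
\begin{equation}\label{lindecay}
\|e^{itH_r}P_c^r\varphi\|_4\to0\quad\text{as }t\to\infty,\qquad\text{for each }\varphi\in H^1.
\end{equation}
Set
\[
k(t)=\min\{t^{-3/4},t^{-(\frac32-\frac3p)}\},\qquad\nu=2+\tfrac4p\in(2,3).
\]
The function $k$ is decreasing, and it is integrable on $(0,\infty)$ because $p>6$. The constants in the next lemma do not depend on the energy.

\begin{lemma}[Persistence of smallness]\label{L:pers}
Let $\beta>0$ be sufficiently small and $r\le\beta^2$. Let $u$ solve \eqref{nlsr}, and write $N(t)=\|u(t)\|_4$. Suppose that $T_-<a\le b<T_+$ and
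\begin{equation}\label{crit}
\sup_{t\ge b}\|e^{i(t-a)H_r}P_c^ru(a)\|_4\le\beta,\qquad\int_a^bk(b-t)\bigl(N^3+N^\nu\bigr)(t)\,dt\le\beta.
\end{equation}
Then $T_+=\infty$, $N(t)\lesssim\beta^{1/2}$ for $t\ge b$, and $u$ scatters.
\end{lemma}

\begin{proof}
Since the mass is fixed, interpolation gives
\begin{equation}\label{cube}
\||u|^3\|_{L^{4/3}\cap L^{p'}}\lesssim N^3+N^\nu.
\end{equation}
By duality, $N^4\lesssim(N^3+N^\nu)\|u\|_{L^4+L^p}$. As $4-\nu<2$, this implies
\[
\min\{N,N^2\}\lesssim\|u\|_{L^4+L^p}.
\]
The discrete part satisfies $\|(1-P_c^r)u\|_4\lesssim\|\phi_r\|_4\lesssim r^{3/4}\le\beta$. For $P_c^ru$ we use the Duhamel formula from time $a$. By \eqref{disp}, \eqref{cube}, \eqref{crit}, and the monotonicity of $k$, we obtain for $t\ge b$
\[
\min\{N(t),N(t)^2\}\lesssim\beta+\int_b^tk(t-\tau)\bigl(N^3+N^\nu\bigr)(\tau)\,d\tau.
\]
Thus $N(b)\lesssim\beta^{1/2}$. Moreover, $N_*(t)=\sup_{[b,t]}N$ obeys $N_*^2\lesssim\beta+N_*^\nu$ as long as $N_*\le1$. Since $\nu>2$, a continuity argument gives $N\lesssim\beta^{1/2}$ on $[b,T_+)$. Conservation of energy then yields $T_+=\infty$.

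Finally, $\|u\|_3\le\|u\|_2^{1/3}\|u\|_4^{2/3}\lesssim\beta^{1/3}$. The $L^3$ norm is invariant under the rescaling, and the original solution has $L^2$ norm $\lesssim r^{1/2}$. Lemma~\ref{L:L3} therefore applies.
\end{proof}

\subsection{The focusing case}
To apply Lemma~\ref{L:pers}, we need a long interval on which the $L^4$ norm is small.

\begin{lemma}\label{L:long}
Given $\delta,\beta,L>0$, there exist $T,\kappa_0,\eps>0$ with the following property. Any $\eps$-admissible solution with $s(t_0)\le-\delta$ exists on $[t_0-T,t_0+T]$ and satisfies $s<-\kappa_0$ there. Moreover, $\|u(t)\|_4\le\beta$ on some subinterval of length $L$.
\end{lemma}

\begin{proof}
We may take $t_0=0$.

\medskip\noindent\underline{\bf Step 1}.
We show that for every $T$ there are $\kappa_0,\eps$ for which the first assertion holds. Otherwise, by \eqref{H1} and continuity, there are $\frac1n$-admissible solutions $u_n$ and times $|t_n|\le T$ with $s_n(0)\le-\delta$ and $s_n(t_n)=-\frac1n$. Lemma~\ref{L:coer} gives $d(u_n(t_n))\to0$. Applying Lemma~\ref{L:lim}(b) at time $t_n$, with $v=e^{-it}Q$, we find $s_n(0)\to0$. This is a contradiction.

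\medskip\noindent\underline{\bf Step 2}.
Suppose that the lemma fails. By Step~1, there are $\frac1n$-admissible solutions $u_n$ with $s_n(0)\le-\delta$ and $s_n<0$ on $[-n,n]$, such that every subinterval of length $L$ contains a time at which $\|u_n\|_4>\beta$. By \eqref{H1}, these solutions are uniformly bounded in $H^1$ on $[-n,n]$.

We pass to a subsequence and apply the profile decomposition for $H^1\subset L^4$ \cite{HK} to $u_n(0)$. This yields at most countably many nonzero profiles $\varphi^j$ and translations $y_n^j$ such that
\[
u_n(0,\cdot+y_n^j)\rightharpoonup\varphi^j,\qquad\sum_j\M(\varphi^j)\le\M(Q),\qquad\sum_j\|\varphi^j\|_{H^1}^2<\infty.
\]
Since the remainders vanish in $L^4$, every weak limit point of a sequence $u_n(0,\cdot+y_n)$ is either zero or a translate of some $\varphi^j$.

Fix $j$ and let $w_n=u_n(0,\cdot+y_n^j)-\varphi^j$. By the Brezis--Lieb lemma, $w_n$ satisfies the hypotheses of \eqref{Epos} for large $n$, and
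\[
\E_0(\varphi^j)=\E_0(u_n(0))-\E_0(w_n)+o(1)\le\E_0(Q)+o(1).
\]
Also $\|\varphi^j\|_4^4<q$, because $s_n(0)\le-\delta$. Therefore
\[
\|\nabla\varphi^j\|_2^2=2\E_0(\varphi^j)+\tfrac12\|\varphi^j\|_4^4<\|\nabla Q\|_2^2,
\]
and Theorem~\ref{T:free}(a) applies to the solution $v^j$ of the free equation with data $\varphi^j$.

Either there is just one profile, or every profile has mass less than $\M(Q)$ and so lies strictly below the threshold. In both cases there is a time direction in which all the $v^j$ scatter. The small data theory gives $\sup_t\|v^j(t)\|_{H^1}\to0$ as $j\to\infty$. So for any $\beta'>0$ there is a compact interval $I$ of length $L$ with
\begin{equation}\label{smallv}
\sup_j\sup_{t\in I}\|v^j(t)\|_4\le\beta'.
\end{equation}

By assumption, for large $n$ there are $t_n\in I$ with $\|u_n(t_n)\|_4>\beta$. The inequality
\[
\|f\|_4^4\lesssim\|f\|_{H^1}^2\sup_y\|f\|_{L^4(B(y,1))}^2
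\]
provides $y_n$ with $\|u_n(t_n)\|_{L^4(B(y_n,1))}\ge c\beta^2$. By Lemma~\ref{L:lim}(a), a subsequence of $u_n(\cdot,\cdot+y_n)$ converges in $C(I;L^4_{\rm loc})$ to zero or to a translate of some $v^j$. This contradicts \eqref{smallv} if $\beta'<c\beta^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:disp}]
Fix a small $\beta$ as in Lemma~\ref{L:pers}, and then a large $L$. Let $T,\kappa_0$ be given by Lemma~\ref{L:long}, and take $\kappa\le\kappa_0$ and $\eps$ small. In case (b), let $t_0=t_n$ for some large $n$.

In both cases $a<t_0-T$. For (a), this is because $s(a)\ge-\kappa$, while $s<-\kappa_0$ on $[t_0-T,t_0+T]$. Let $[b-L,b]\subset[t_0-T,t_0+T]$ be an interval on which $N=\|u\|_4\le\beta$. Since $s\le1$ on $[a,b]$, we have
\[
\int_a^bk(b-t)(N^3+N^\nu)\,dt\lesssim\beta^\nu+\int_L^\infty k(t)\,dt.
\]
This gives the second condition in \eqref{crit}, provided $\beta$ is small and $L$ is large.

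In case (b), the first condition follows from \eqref{lindecay} when $n$ is large. In case (a), Lemma~\ref{L:coer} gives $u(a)=e^{i\theta}Q(\cdot-y)+O_{H^1}(\kappa+\eps^{1/2})$. Since $b-a\ge L$, \eqref{disp} yields
\[
\sup_{t\ge b}\|e^{i(t-a)H_r}P_c^ru(a)\|_4\lesssim L^{-3/4}+\kappa+\eps^{1/2}.
\]
The first condition again holds if $L$ is large and $\kappa,\eps$ are small.

By Lemma~\ref{L:pers}, $u$ scatters and $s\le-\frac12q^{1/2}$ on $[b,\infty)$. As $b\le t_0+T$, it follows that $s<-\kappa$ on $[t_0,\infty)$.
\end{proof}

\subsection{The defocusing case}

\begin{proof}[Proof of Theorem~\ref{T}{\rm(ii)}]
We begin in the original variables, with $\mu=\M(u)>0$. By conservation of energy, $u$ is global and bounded in $H^1$. The integrated inequalities below extend from $H^2$ solutions to $H^1$ solutions by approximation. Write
\[
\operatorname{Av}(f)=\limsup_{T\to\infty}\frac1T\int_0^Tf(t)\,dt.
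\]

For $R\ge1$, apply \eqref{mom} with $X=x(1+|x|^2/R^2)^{-1/2}$. The matrix $(\partial_kX_j)$ is nonnegative, and it is at least $2^{-3/2}I$ on $B_R=\{|x|\le R\}$. We also have
\[
|X|\le R,\qquad|\Delta\nabla\cdot X|\lesssim1,\qquad|X\cdot\nabla V|\le\|x\cdot\nabla V\|_\infty.
\]
The nonlinear term is nonnegative, and the boundary terms disappear in the average. Hence $\operatorname{Av}(\|\nabla u\|_{L^2(B_R)}^2)\lesssim\mu$. By the Sobolev inequality on $B_R$, we get $\operatorname{Av}(\|u\|_{L^6(B_R)}^2)\lesssim\mu$, uniformly in $R\ge1$. Therefore
\[
\operatorname{Av}\Bigl(\int|\nabla V|\rho\Bigr)\lesssim\mu+\|\nabla V\|_{L^{3/2}(|x|>R)}\sup_t\|u(t)\|_6^2,
\]
and the last term tends to zero as $R\to\infty$.

Next we use the interaction Morawetz estimate \cite{CKSTT}. The potential contributes to the derivative of $\iint\frac{x-y}{|x-y|}\cdot J(x)\rho(y)\,dx\,dy$ only through the force $-\rho\nabla V$. Thus
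\[
\int_0^T\|u\|_4^4\,dt\lesssim\mu^{3/2}\sup_t\|\nabla u(t)\|_2+\mu\int_0^T\!\!\int|\nabla V|\rho\,dx\,dt.
\]
We conclude that $\operatorname{Av}(\|u\|_4^4)\lesssim\mu^2$, whatever the energy of $u$.

For the rescaled solution this reads $\operatorname{Av}(N^4)\lesssim r^3$. By the Fubini and H\"older inequalities, for all large $T$,
\[
\frac2T\int_{T/2}^T\int_0^bk(b-t)(N^3+N^\nu)\,dt\,db\lesssim\frac1T\int_0^T(N^3+N^\nu)\,dt\lesssim r^{3/2}.
\]
Fix $\beta$ as in Lemma~\ref{L:pers} and take $r$ small. The second condition in \eqref{crit} then holds with $a=0$ and some $b\in[T/2,T]$. The first holds for large $T$ by \eqref{lindecay}. Lemma~\ref{L:pers} completes the proof.
\end{proof}

\section{Proof of Proposition~\ref{P:vir}}\label{S:vir}

\subsection{The multiplier}
The construction in this subsection is due to Yang \cite{Yang}. We include a proof because we need to know where the error term is supported.

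Let $0\le g\in H^1(\R)$ be nonzero, $f=g^2$, and $m(x)=\int_{-\infty}^xf$. Define
\[
A(x,y)=\frac2{(y-x)^2}\int_x^y(y-z)f(z)\,dz,\qquad f^*(x)=\sup_{y\ne x}A(x,y).
\]
The quantity $A(x,y)$ is an average of $f$ over the segment from $x$ to $y$, and $A(x,y)\le2\|f\|_1/|x-y|$. It follows that $f\le f^*\le\|f\|_\infty$, that $f^*>0$, and that $f^*(x)\to0$ as $|x|\to\infty$.

\begin{lemma}\label{L:mult}
Let $0<\lambda\le\frac12$ and $\ell=\log(1/\lambda)$. To each such $f$ we can assign a Lipschitz function $X$ so that, with $w=1-X'$, the following hold.
\begin{itemize}
\item[(a)] $0\le X\le\lambda^{-2}\|f\|_1$ and $0\le w\le1$. Moreover, $w=0$ on $\{f^*\ge\lambda\}$.
\item[(b)] $w$ is locally absolutely continuous, and
\[
\int|w'f'|\,dx\lesssim\ell^{-1}\|g'\|_{L^2(\R)}\|g'\|_{L^2(\{f^*<\lambda\})}.
\]
\item[(c)] If $\tilde f$ is a second density and $m-\tilde m\in L^2$, then
\[
\int(X-\tilde X)(m-\tilde m)\,dx\ge0,\qquad\|X-\tilde X\|_2\le\lambda^{-2}\|m-\tilde m\|_2.
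\]
\end{itemize}
\end{lemma}

\begin{proof}
For $\theta>0$, let $G(x)=\int_0^xm-\frac\theta2x^2$. Let $\hat G$ be its least concave majorant and put $\Lambda=\hat G-G\ge0$. We have $\Lambda(x)=0$ exactly when the tangent line to $G$ at $x$ lies above $G$. Since
\[
G(y)-G(x)-G'(x)(y-x)=\tfrac12(y-x)^2\bigl(A(x,y)-\theta\bigr),
\]
we find that $\{\Lambda>0\}=\{f^*>\theta\}$, which is a bounded open set. On each of its components $\hat G$ is affine, and on its complement $\hat G'=G'$. Thus $\hat G'$ is Lipschitz. The function
\[
X_\theta:=x+\theta^{-1}\hat G'=\theta^{-1}(m+\Lambda')
\]
satisfies, almost everywhere,
\begin{equation}\label{slope}
X_\theta'=1\ \text{ on }\{f^*>\theta\},\qquad X_\theta'=f/\theta\ \text{ on }\{f^*\le\theta\}.
\end{equation}
In particular, $0\le X_\theta'\le1$ and $0\le X_\theta\le\|f\|_1/\theta$. We set
\[
X=\frac1\ell\int_{\lambda^2}^\lambda X_\theta\,\frac{d\theta}\theta.
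\]
This is an average with respect to a probability measure, so (a) follows.

For (c), we integrate by parts and use \eqref{slope}:
\begin{align*}
\theta\|X_\theta-\tilde X_\theta\|_2^2-\int(X_\theta-\tilde X_\theta)(m-\tilde m)
&=-\int(\Lambda-\tilde\Lambda)(X_\theta'-\tilde X_\theta')\\
&=-\int\Lambda(1-\tilde X_\theta')-\int\tilde\Lambda(1-X_\theta')\le0.
\end{align*}
Both assertions of (c) follow by averaging in $\theta$.

For (b), let $\mathcal M$ be the uncentered Hardy--Littlewood maximal operator. For $x\neq y$,
\[
\partial_xA=\frac{2(A-g(x)^2)}{y-x},\qquad|A^{1/2}-g(x)|\le\Bigl|\int_x^y|g'|\Bigr|,
\]
where the inequality holds because $A$ is an average of $g^2$. Hence $|\partial_xA|\le4(f^*)^{1/2}\mathcal Mg'$. This bound is locally integrable and independent of $y$. So $f^*$ is locally absolutely continuous, and
\[
|(f^*)'|\le4(f^*)^{1/2}\mathcal Mg'.
\]
With $b=\min\{\max\{f^*,\lambda^2\},\lambda\}$, formula \eqref{slope} gives
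\begin{align*}
\ell w&=\log(\lambda/b)-f(b^{-1}-\lambda^{-1}),\\
-\ell w'&=(1-f/b)\,b'/b+f'(b^{-1}-\lambda^{-1}).
\end{align*}
We have $w'=0$ almost everywhere on $\{f^*\ge\lambda\}$. On $\{f^*<\lambda\}$ we have $f\le f^*\le b$. Using $|f'|\le2(f^*)^{1/2}|g'|$, we obtain there
\[
\ell|w'f'|\le\frac{(|(f^*)'|+|f'|)|f'|}{f^*}\le12|g'|\mathcal Mg'.
\]
The Cauchy--Schwarz inequality and the maximal theorem give (b).
\end{proof}

\subsection{The virial inequality}
Let $u$ be an $H^2$ solution of \eqref{nlsr} with $\sigma=1$. For $j=1,2,3$, let $f_j(t,x_j)$ and $\mathcal J_j(t,x_j)$ be the integrals of $\rho$ and $J_j$ over the other two variables. Then $g_j=f_j^{1/2}$ belongs to $H^1(\R)$, and
\begin{equation}\label{gj}
|g_j'(x_j)|\le\|\partial_ju(x_j,\cdot)\|_{L^2(\R^2)}.
\end{equation}
Let $m_j,X_j,w_j$ be associated with $f_j(t)$ as in Lemma~\ref{L:mult}. Define
\[
Z(t)=2\sum_{j=1}^3\int_\R X_j\mathcal J_j\,dx_j,\qquad U_j(t)=\{x\in\R^3:f_j^*(t,x_j)<\lambda\}.
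\]
We write $D^+$ for the upper right Dini derivative.

\begin{lemma}\label{L:Z}
The function $Z$ is continuous, $|Z|\lesssim\lambda^{-2}\|J\|_1$, and
\[
D^+Z\le4\|\nabla u\|_2^2-3\|u\|_4^4+\frac C\ell\|\nabla u\|_2\sum_j\|\nabla u\|_{L^2(U_j)}+\frac{Cr}{\lambda^2}\|u\|_{H^1}^2.
\]
\end{lemma}

\begin{proof}
The bound on $Z$ follows from Lemma~\ref{L:mult}(a). We have $\mathcal J_j\in C_t(L^1\cap L^2)$ and $\partial_tm_j=-2\mathcal J_j$. Writing $\Delta_h$ for the increment from $t$ to $t+h$, we get
\[
\Delta_hm_j=-2h\,\mathcal J_j(t+h)+o(h)\quad\text{in }L^2.
\]
Lemma~\ref{L:mult}(c) gives $\|\Delta_hX_j\|_2=O(h)$, so $Z$ is continuous. For $h>0$ it also gives
\[
2\int(\Delta_hX_j)\,\mathcal J_j(t+h)=-\frac1h\int(\Delta_hX_j)(\Delta_hm_j)+o(h)\le o(h).
\]
Therefore $D^+Z(t)$ is at most the right-hand side of \eqref{mom}, with $V_r$ in place of $V$ and with the frozen field $(X_1(t,x_1),X_2(t,x_2),X_3(t,x_3))$.

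We have $X_j'=1-w_j\le1$. Since $\rho\in W^{2,1}$, we also have $-\int_{\R^3}X_j'\Delta\rho=-\int_\R w_j'f_j'$. Hence
\begin{align*}
D^+Z\le{}&4\|\nabla u\|_2^2-3\|u\|_4^4+\sum_j\Bigl(\int_{\R^3}w_j|u|^4+\int_\R|w_j'f_j'|\Bigr)\\
&+C\lambda^{-2}\|\nabla V_r\|_{3/2}\|u\|_6^2.
\end{align*}
On each plane $x_j=\text{const}$, the two-dimensional Gagliardo--Nirenberg inequality reads $\int_{\R^2}|u|^4\lesssim f_j\int_{\R^2}|\nabla u|^2$. Since $w_j$ vanishes outside $U_j$, and $f_j<\lambda$ on $U_j$,
\[
\int w_j|u|^4\lesssim\lambda\|\nabla u\|_{L^2(U_j)}^2.
\]
Note that $\lambda\le1/\ell$. The remaining terms are estimated by Lemma~\ref{L:mult}(b), \eqref{gj}, and \eqref{Vr}.
\end{proof}

The next lemma is what allows us to use this inequality close to the solitons.

\begin{lemma}\label{L:ext}
We have $\|\nabla u\|_{L^2(U_j)}\lesssim d(u)+\lambda^4$.
\end{lemma}

\begin{proof}
Since $\|\nabla u\|_2\le d(u)+\|\nabla Q\|_2$, we may assume that $d(u)$ is small. Choose $\theta,y$ attaining the distance. Then $\int_{|z-y_j|\le1}f_j(z)\,dz\gtrsim1$. For $x\in\R$ and $R=|x-y_j|+1$,
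\[
2f_j^*(x)\ge A(x,x+2R)+A(x,x-2R)\ge\frac1{2R}\int_{x-R}^{x+R}f_j\gtrsim\frac1R.
\]
Thus $U_j\subset\{|x_j-y_j|\ge c/\lambda-1\}$. By exponential decay, the $L^2$ norm of $\nabla Q(\cdot-y)$ on this set is $O(\lambda^4)$.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Proposition~\ref{P:vir}]
By continuous dependence, it suffices to treat $\kappa^2$-admissible $H^2$ solutions with $s\ge\kappa/2$ on $[t_1,t_2]$. For the second assertion we may assume that $s\le2\kappa$ at the endpoints.

We choose
\[
\lambda=\kappa^{1/4}.
\]
Lemma~\ref{L:coer} gives $d(u)\lesssim s$, so Lemma~\ref{L:ext} gives $\|\nabla u\|_{L^2(U_j)}\lesssim s$. Combining Lemma~\ref{L:Z} with \eqref{H1}, \eqref{K}, and $r\le\kappa^2$, we obtain
\[
D^+Z\le-s(2q^{1/2}+s)+16\kappa^2+\frac C\ell\,s(1+s)+C\kappa^{3/2}(1+s)^2.
\]
Since $s\ge\kappa/2$, the last three terms together are $O(\ell^{-1}+\kappa^{1/2})\,s(1+s)$. For small $\kappa$ we conclude that
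\begin{equation}\label{mono}
D^+Z\le-c\,s(1+s)\quad\text{on }[t_1,t_2).
\end{equation}

On the other hand, $|Z|\lesssim\kappa^{-1/2}\|u\|_2\|\nabla u\|_2\lesssim\kappa^{-1/2}(1+s)$. Thus \eqref{mono} implies $D^+Z\le-c_\kappa(1+Z^2)$ for some $c_\kappa>0$. As in \cite{Yang}, we pass to $\arctan Z$ and find that $t_2-t_1\le\pi/c_\kappa$.

Finally, suppose that $s\le2\kappa$ at $t_1$ and $t_2$. By Lemma~\ref{L:coer}, $\|J\|_1\lesssim\kappa$ at these times, so $|Z(t_1)|+|Z(t_2)|\lesssim\kappa^{1/2}$. Integrating \eqref{mono} gives $\int_{t_1}^{t_2}s\,dt\lesssim\kappa^{1/2}$.
\end{proof}

\end{document}
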